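# Realizing the roots of the Tits form by indecomposable modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Peña and Skowroński proved that a maximal omnipresent root of the Tits form of a triangular algebra without double arrows is the dimension vector of an indecomposable module. Their hypotheses force the form to be weakly non-negative. We prove that weak non-negativity alone suffices to realize every connected root. For a tame triangular algebra, we realize every positive vector with connected support and Tits form at most 1. For an arbitrary triangular algebra, we realize every root obtained from a simple root by increasing reflections. We also show that the optimal bound for the coordinates of a maximal omnipresent root of a Tits form is 12, and not 6 as conjectured. All results hold in every characteristic.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $A=kQ/I$ be a *triangular* algebra: $Q$ is a finite quiver without oriented cycles and $I$ is admissible. Fix a minimal set of relations generating $I$, with $r(i,j)$ relations from $i$ to $j$. The Tits form is
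$$q_A(x)=\sum_i x_i^2-\sum_{i\to j}x_ix_j+\sum_{i,j}r(i,j)x_ix_j .$$
It is a *unit form*, that is, an integral quadratic form with value 1 on each standard basis vector $e_i$.

For a unit form $q$ put $(x,y)=q(x+y)-q(x)-q(y)$. Integer vectors are ordered coordinatewise. We use the following terms.

- A vector $v$ is *positive* if $v\ge0$ and $v\neq0$. It is *omnipresent* if all $v_i>0$, and *primitive* if its coordinates are coprime.
- A positive vector is a *root* if $q(v)=1$, and *null* if $q(v)=0$. Roots are primitive. A root is *maximal* if no root is larger.
- The form $q$ is *weakly non-negative* if $q(v)\ge0$ for all positive $v$.
- A positive vector $v$ is *$q$-connected* if the graph on $\operatorname{supp}v$ with an edge $ij$ whenever $(e_i,e_j)<0$ is connected.
- A vector is *realized* if it is the dimension vector of an indecomposable $A$-module.

### Previous results

For $I=0$, the realized vectors are described by the theorems of Gabriel and Kac [K]. Bongartz [B] obtained a bijection between roots and indecomposables for representation-finite algebras with a preprojective component. Realization results are also known for particular classes of tame algebras, such as tame concealed and tubular algebras; see [R] and the survey [PS2].

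For general triangular algebras, the strongest results I know are those of de la Peña and Skowroński [PS]:

1. If $Q$ has no double arrows, a maximal omnipresent root of $q_A$ is realized (their Theorem 1).
2. If $q_A$ is weakly non-negative, a root with no null vector below it is realized (their §2.4).
3. In the situation of (1), $q_A$ is weakly non-negative and the coordinates of the root are at most 12 (their Theorem 0). This rests on [HP], which assumes a lower bound on the coefficients of the form, and on [DGOP]. They conjecture that the optimal bound for Tits forms is 6.

### New results

**Theorem A.** *Let $A$ be triangular with $q_A$ weakly non-negative. Every $q_A$-connected root is realized. Every primitive $q_A$-connected null vector is realized by infinitely many non-isomorphic indecomposables. If $Q$ is connected, these statements apply to all omnipresent roots and all primitive omnipresent null vectors.*

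**Theorem B.** *Let $A$ be a tame triangular algebra, and let $v$ be positive with $q_A(v)\le1$. Then $v$ is realized if and only if its support is connected in $Q$. If the support is connected and $q_A(v)=0$, then $v$ is realized by infinitely many non-isomorphic indecomposables.*

An *increasing reflection* replaces $u$ by $u-(u,e_i)e_i$, where $(u,e_i)<0$.

**Theorem C.** *Let $A$ be any triangular algebra. Every root of $q_A$ obtained from some $e_j$ by increasing reflections is realized.*

For $I=0$, Theorem C is the existence part of Kac's theorem for real roots.

**Theorem D.** *Let $A$ be any triangular algebra, with multiple arrows allowed, such that $q_A$ has a maximal omnipresent root $v$. Then $q_A$ is weakly non-negative, every omnipresent root is realized, and all $v_i\le12$. The value 12 is attained by a monomial algebra without double arrows.*

Thus Theorem A removes maximality, omnipresence and the restriction on arrows from the realization theorem of [PS]. Theorem D disproves their conjecture and gives the optimal bound. Weak non-negativity cannot be dropped from Theorem A (Example 6.3). I make no claim about non-primitive null vectors of wild algebras.

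### Method and credits

The argument in [PS] studies generic modules. In our setting these can be decomposable (Example 6.4). Instead we attach to $v$ a rational function $\Omega_v$ depending only on the form. We show that a nonzero iterated residue forces an indecomposable to exist (Theorem 3.1). The rest is combinatorics.

Several ingredients have precedents. Detecting indecomposables by a generic character goes back to Crawley-Boevey and Van den Bergh [CV], and appears multiplicatively in [HLR]. Lemma 3.2 is a case of the Jeffrey–Kirwan residue formula as treated by Brion and Vergne [BV]; we include a proof. The $\Omega_v$ are correlation functions of lattice vertex operators. Such vertex algebras govern wall-crossing for semistable representations of quivers with relations [J], although we do not use that theory.

## 2. Residual vectors

In this section $q$ is any unit form.

For a finite nonempty set $S$, let $P_S$ be the $\mathbb Q$-algebra generated by the differences $x_s-x_t$ of variables indexed by $S$. Let $R_S$ be obtained by inverting all $x_s-x_t$ with $s\ne t$. The residue in the variable $x_s$ at $x_s=x_t$ is a linear map $R_S\to R_{S\setminus\{s\}}$ that raises degree by one.

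A *total residue* is a composite $R_S\to\mathbb Q$ of $|S|-1$ such maps. It vanishes on homogeneous elements of degree different from $1-|S|$.

**Lemma 2.1.** *Suppose $f$ is an element of $P_S$ divided by a product of differences $x_s-x_t$, and these pairs $st$ form a disconnected graph on $S$. Then every total residue of $f$ is zero.*

*Proof.* The residue at $x_s=x_t$ is zero unless $st$ is an edge. If it is an edge, the residue is a fraction of the same kind for the contracted graph, which is still disconnected. A graph with one vertex is connected, so some step gives zero. ∎

For a list of vectors put
$$\Omega(u_1,\dots,u_m)=\prod_{a<b}(x_a-x_b)^{(u_a,u_b)}.$$
Call the list *good* if $h\,\Omega(u_1,\dots,u_m)$ has a nonzero total residue for some $h\in P_{\{1,\dots,m\}}$. This does not depend on the order of the list.

The *simple list* of a positive vector $v$ contains each $e_i$ exactly $v_i$ times. Write $\Omega_v$ for its function.

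**Definition.** A positive vector is *residual* if its simple list is good.

Each $e_i$ is residual. With $n=\sum v_i$, the degree of $\Omega_v$ is $q(v)-n$. So for a residual $v$ we may take $h$ homogeneous of degree $1-q(v)$.

**Lemma 2.2 (gluing).** *If $u_1,\dots,u_m$ are residual and form a good list, then $v=\sum u_a$ is residual.*

*Proof.* Divide the simple list of $v$ into blocks $S_a$, the simple lists of the $u_a$. Choose homogeneous $h_a\in P_{S_a}$ and total residues $\rho_a$ with $\rho_a(h_a\Omega_{u_a})=c_a\ne0$. Let $y_a$ be the variable of $S_a$ that $\rho_a$ does not eliminate.

Suppose $F$ is a fraction in all the variables whose denominator is a product of differences, none internal to $S_a$. Then
$$\rho_a(h_a\Omega_{u_a}F)=c_a\,F\big|_{x_s=y_a\ (s\in S_a)}.\tag{1}$$
Indeed, by the Leibniz rule we may replace $F$ by a sufficiently long Taylor polynomial in the $x_s-y_a$, $s\in S_a$. Its coefficients involve only $y_a$ and variables outside $S_a$, so they are constants for $\rho_a$. Terms of positive degree contribute zero by homogeneity. This proves (1).

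Up to sign, $\Omega_v$ is $\prod_a\Omega_{u_a}$ times factors joining different blocks. Applying (1) to each block gives
$$\rho_m\cdots\rho_1\Big(h(y)\prod_a h_a\cdot\Omega_v\Big)=\pm\, c_1\cdots c_m\,h(y)\prod_{a<b}(y_a-y_b)^{(u_a,u_b)}.$$
For a suitable $h$, the right side has a nonzero total residue. ∎

**Lemma 2.3.** *Let $u,u',w$ be residual.*

(a) *If $(u,w)<0$, then $u+w$ is residual.*

(b) *If $(u,e_i)=-m<0$, then $u+me_i$ is residual.*

(c) *If $(u,u')=-2$ and $(u,w)=-(u',w)\neq0$, then $u+u'+w$ is residual.*

*Proof.* By Lemma 2.2 it suffices to check that the corresponding lists are good.

(a) Take $h=(x_1-x_2)^{-(u,w)-1}$.

(b) Give $(u,e_i,\dots,e_i)$ the variables $x_0,\dots,x_m$, and put $y_a=x_a-x_0$. Its function is
$$\pm(y_1\cdots y_m)^{-m}\prod_{1\le a<b\le m}(y_a-y_b)^2.$$
Taking residues at all $y_a=0$ extracts the coefficient of $(y_1\cdots y_m)^{m-1}$ in the squared Vandermonde determinant. Expanding both determinants shows that this coefficient is $(-1)^{m(m-1)/2}m!$.

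(c) With $\gamma=(u,w)$, the function of $(u,u',w)$ is
$$(x_1-x_2)^{-2}(x_1-x_3)^{\gamma}(x_2-x_3)^{-\gamma}.$$
Its residue at $x_1=x_2$ is $\gamma/(x_2-x_3)$, whose residue is $\gamma\ne0$. ∎

## 3. Primitive residual vectors are realized

Fix a positive vector $v$ and put
$$V=\bigoplus_{i\to j}\operatorname{Hom}(k^{v_i},k^{v_j}),\qquad E=\bigoplus_{i,j}\operatorname{Hom}(k^{v_i},k^{v_j})^{r(i,j)},\qquad G=\Big(\prod_i GL_{v_i}\Big)\Big/\mathbb G_m .$$
Evaluating the relations gives a $G$-equivariant map $f:V\to E$. Its zero set $Z$ is the variety of $A$-modules of dimension vector $v$.

Let $Z_d\subset Z$ be the constructible set of indecomposables $X$ whose stabilizer $G_X$ has dimension $d$. Orbits in $Z_d$ have dimension $\dim G-d$.

**Theorem 3.1.** *Let $A$ be triangular, and let $v$ be primitive and residual for $q_A$. Then for some $d$ the set $Z_d$ is nonempty and*
$$\dim Z_d-(\dim G-d)\ \ge\ 1-q_A(v).$$
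*In particular $v$ is realized, and by infinitely many non-isomorphic indecomposables if $q_A(v)\le0$.*

The case $v=e_i$ is trivial, so assume $n=\sum v_i\ge2$. We use étale cohomology with coefficients in $\overline{\mathbb Q}_\ell$, where $\ell\ne\operatorname{char}k$, and omit Tate twists. We need only its standard properties [M]: Chern and cycle classes, proper base change, the Künneth formula and cohomological dimension.

Let $S$ index the standard bases of all the $k^{v_i}$, and let $T\subset G$ be the diagonal torus. Its character lattice $M$ is generated by the differences $x_s-x_t$. For a $T$-module $W$, let $e(W)\in P_S$ be the product of its weights. Write $\mathfrak g,\mathfrak t$ for the Lie algebras of $G,T$. The definition of $q_A$ gives
$$\Omega_v=\pm\frac{e(\mathfrak g/\mathfrak t)\,e(E)}{e(V)}.\tag{2}$$

### A projective torus quotient

**Lemma 3.2.** *Let $F\in P_S$ be homogeneous, and suppose $F/e(V)$ has a nonzero total residue. There are a $T$-stable open set $U\subset V$ and a Zariski locally trivial $T$-torsor $U\to N$, with $N$ smooth and projective, such that $F$ has nonzero image in $H^*(N)$. Here a character is sent to the first Chern class of its associated line bundle.*

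*Proof.* The matrix entries $X_a$ on $V$ are indexed by the edges of an oriented multigraph $\Gamma$ on $S$. An edge $a:s\to t$ has weight $\alpha_a=x_t-x_s$. The graph has no oriented cycles, and it is connected by Lemma 2.1.

For a set $J$ of edges put $\alpha_J=\prod_{a\in J}\alpha_a$. Let $K\subset P_S$ be the ideal generated by the $\alpha_J$ with $\Gamma\setminus J$ disconnected.

The $\alpha_J$ with $\Gamma\setminus J$ connected span $P_S/K$. Indeed, for such $J$ the weights $\alpha_a$ with $a\notin J$ span $M_{\mathbb Q}$. So the span of these products contains 1 and is closed under multiplication by linear forms modulo $K$.

Since $\deg F=\dim V-(n-1)$, we can therefore write
$$F\equiv\sum_\tau c_\tau\,\alpha_{\Gamma\setminus\tau}\pmod K,$$
where $\tau$ runs over the spanning trees and $c_\tau\in\mathbb Q$. By Lemma 2.1, total residues vanish on $e(V)^{-1}K$. Hence the rational function $\sum_\tau c_\tau/\alpha_\tau$ is nonzero.

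The functionals on $M_{\mathbb R}$ that are positive on all $\alpha_a$ form an open set, which is nonempty by acyclicity. Choose $\xi$ in this set with $\sum c_\tau/\alpha_\tau(\xi)\neq0$. The weights of a spanning tree $\tau$ form a basis of $M$. If $C_\tau$ is the cone they generate, then
$$\int_{C_\tau}e^{-\xi(\eta)}\,d\eta=1/\alpha_\tau(\xi).$$
Thus $\sum c_\tau 1_{C_\tau}$ is not zero almost everywhere. It is constant on each chamber cut out by the hyperplanes spanned by weights. So we can choose $\eta\in M$, on none of these hyperplanes, with
$$\sum_{\tau:\ \eta\in C_\tau}c_\tau\ne0 .$$

Put $U_\tau=\{X: X_a\ne0\text{ for all }a\in\tau\}$, and let $U$ be the union of the $U_\tau$ with $\eta\in C_\tau$. A point is $\eta$-semistable exactly when $\eta$ lies in the cone generated by the weights of its nonzero coordinates. By Carathéodory's theorem, $U$ is the $\eta$-semistable locus.

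Each $U_\tau$ is equivariantly isomorphic to $T\times\mathbb A^{\Gamma\setminus\tau}$. Hence the GIT quotient $N=U/T$ is smooth, and $U\to N$ is a Zariski locally trivial torsor. The existence of $\xi$ gives $k[V]^T=k$, so $N$ is projective.

The coordinates $(X_a)_{a\in J}$ define a section of a vector bundle on $N$ with top Chern class $\alpha_J$. If $\Gamma\setminus J$ is disconnected, this section has no zero. So $K$ maps to zero in $H^*(N)$. If $J=\Gamma\setminus\tau$, the section has one reduced zero when $\eta\in C_\tau$, and no zero otherwise. Therefore
$$\int_NF=\sum_{\tau:\ \eta\in C_\tau}c_\tau\ne0.\qquad∎$$

### Proof of Theorem 3.1

Put $\delta=1-q_A(v)$ and $r=\dim G-\dim T$. Choose $h\in P_S$, homogeneous of degree $\delta$, such that $h\Omega_v$ has a nonzero total residue. Set
$$\beta=h\,e(\mathfrak g/\mathfrak t),\qquad j=2(r+\delta).$$
By (2), Lemma 3.2 applies to $F=\beta\,e(E)$ and gives $U\to N$. Let $Y=(Z\cap U)/T$, a closed subvariety of $N$.

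**Step 1: the class $\beta|_Y\in H^j(Y)$ is nonzero.**

The map $f$ is a section of the bundle $U\times^TE$ with zero set $Y$. Thus $e(E)$ restricts to zero on $N\setminus Y$, and annihilates $H_c^*(N\setminus Y)$. If $\beta|_Y=0$, then $\beta$ comes from $H_c^*(N\setminus Y)$. This gives $\beta\,e(E)=0$ in $H^*(N)$, a contradiction.

**Step 2: a class on the family of stabilizers.**

Define
$$C=\{(X,g)\in(Z\cap U)\times G:\ gX=X\}/T,$$
where $t(X,g)=(tX,tgt^{-1})$. This is a closed subvariety of the bundle over $N$ associated with the conjugation action of $T$ on $G$. The projection $\pi:C\to Y$ has fibres $G_X$. It has a section $\sigma$ given by $g=1$.

The smooth bundle $D=U\times^T(G/T)$ over $N$ has a section $N_0$ given by the identity coset. Its normal bundle is $U\times^T(\mathfrak g/\mathfrak t)$. So the cycle class $[N_0]\in H^{2r}_{N_0}(D)$ restricts to $e(\mathfrak g/\mathfrak t)$ on $N_0$.

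Define $\varphi:C\to D$ by $(X,g)\mapsto(X,gT)$. Since $T$ acts freely on $U$, we have $\varphi^{-1}(N_0)=\sigma(Y)$ as sets. We obtain a class with support
$$\kappa=\varphi^*[N_0]\cup\pi^*h\in H^j_{\sigma(Y)}(C),\qquad \sigma^*\kappa=\beta|_Y\neq0.$$

**Step 3: a cyclic cover.**

Since $v$ is primitive, no positive vector $w\le v$ other than $v$ is proportional to $v$. Choose $\theta\in\mathbb Z^{Q_0}$ with $\theta\cdot v=0$ and $\theta\cdot w\ne0$ for all these finitely many $w$. Choose a prime $m\neq\operatorname{char}k$ dividing none of the numbers $\theta\cdot w$.

The character $\chi(g)=\prod_i\det(g_i)^{\theta_i}$ of $G$ defines a map $\chi:C\to\mathbb G_m$. Form the étale $\mu_m$-cover
$$\widetilde C=\{(c,z)\in C\times\mathbb G_m:\ z^m=\chi(c)\}.$$
The preimage of $\sigma(Y)$ is a disjoint union of copies $Y_\zeta$ of $Y$, indexed by $\zeta\in\mu_m$. The group $\mu_m$ permutes them transitively.

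The pullback of $\kappa$ lies in $\bigoplus_\zeta H^j_{Y_\zeta}(\widetilde C)$. Keep only its component supported on $Y_1$. Since $Y_1$ is projective, this component defines a class in $H_c^j(\widetilde C)$. The class restricts to $\beta|_Y\ne0$ on $Y_1$ and to zero on every other $Y_\zeta$. So it is not $\mu_m$-invariant.

For a character $\psi$ of $\mu_m$, let $\mathcal L_\psi$ be the associated Kummer local system on $\mathbb G_m$. The isotypic decomposition is
$$H^j_c(\widetilde C)=\bigoplus_\psi H_c^j(C,\chi^*\mathcal L_\psi).$$
Hence there is a nontrivial $\psi$ such that, with $\mathcal L=\chi^*\mathcal L_\psi$,
$$H^j_c(C,\mathcal L)\neq0.\tag{3}$$

**Step 4: decomposable modules contribute nothing.**

Suppose $X=X'\oplus X''$ with both summands nonzero, and let $w$ be the dimension vector of $X'$. Scaling $X'$ gives a homomorphism $\lambda:\mathbb G_m\to G_X$ with $\chi(\lambda(t))=t^{\theta\cdot w}$. By the choice of $m$, the Kummer system $\lambda^*\mathcal L$ is nontrivial. Thus $H_c^*(\mathbb G_m,\lambda^*\mathcal L)=0$.

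The automorphism $(t,g)\mapsto(t,\lambda(t)g)$ of $\mathbb G_m\times G_X$ pulls $\overline{\mathbb Q}_\ell\boxtimes\mathcal L$ back to $\lambda^*\mathcal L\boxtimes\mathcal L$. The Künneth formula gives
$$H_c^*(\mathbb G_m)\otimes H_c^*(G_X,\mathcal L)\cong H_c^*(\mathbb G_m,\lambda^*\mathcal L)\otimes H_c^*(G_X,\mathcal L)=0.$$
Therefore $H_c^*(G_X,\mathcal L)=0$.

**Step 5: conclusion.**

By (3) and the Leray spectral sequence, $H^a(Y,R^b\pi_!\mathcal L)\neq0$ for some $a+b=j$. Let $\Sigma\subset Y$ be the constructible set where $R^b\pi_!\mathcal L$ has nonzero stalk. Then $\Sigma$ is nonempty, and $\dim\Sigma\ge a/2$ by cohomological dimension.

The stalk at the class of $X$ is $H_c^b(G_X,\mathcal L)$. So every module $X$ over $\Sigma$ has $\dim G_X\ge b/2$, and is indecomposable by Step 4. Hence for some $d\ge b/2$ we have $\dim Z_d\ge a/2+\dim T$. Consequently
$$\dim Z_d-(\dim G-d)\ \ge\ \frac{a+b}2-r=\delta.\qquad∎$$

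## 4. Weakly non-negative forms

Throughout this section $q$ is a weakly non-negative unit form, and "connected" means $q$-connected.

**Theorem 4.1.** *Every connected positive vector $v$ with $q(v)\le1$ is residual.*

We use two elementary facts.

**(N)** If $z$ is null, then $(z,e_i)\ge0$ for all $i$, with equality for $i\in\operatorname{supp}z$. Indeed, $q(mz+e_i)=m(z,e_i)+1\ge0$ for all $m\ge0$, and $\sum z_i(z,e_i)=0$.

**(D)** If a positive vector $u$ is disconnected, then $u=u'+u''$ with $u',u''$ positive and $(u',u'')\ge0$. Hence $q(u)\ge q(u')+q(u'')$.

**Lemma 4.2.** *A root $u$ with no null vector below it is connected and residual. In particular, this holds for $u=z-e_j$, where $z$ is a minimal null vector and $j\in\operatorname{supp}z$.*

*Proof.* If $u$ were disconnected, (D) would give $q(u)\ge2$.

For residuality, use induction on $\sum u_i$, and suppose $u$ is not a basis vector. Since $(u,u)=2$, some $i\in\operatorname{supp}u$ has $(u,e_i)>0$. By hypothesis $q(u-e_i)=2-(u,e_i)\ge1$. So $u-e_i$ is a root and $(u-e_i,e_i)=-1$. Apply induction and Lemma 2.3(a).

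The last assertion holds because $q(z-e_j)=1$ by (N). ∎

**Lemma 4.3.** *Let $u$ be residual, and let $z$ be a minimal null vector with $(z,e_l)=0$ for all $l\in\operatorname{supp}u$. Suppose $(e_i,e_j)\neq0$ for some $i\in\operatorname{supp}u$ and $j\in\operatorname{supp}z$, possibly equal. Then $u+z$ is residual.*

*Proof.* The vectors $e_j$, $z-e_j$ and $e_i$ are residual. They satisfy
$$(e_j,z-e_j)=-2,\qquad (e_j,e_i)=-(z-e_j,e_i)\ne0.$$
By Lemma 2.3(c), $z+e_i$ is residual.

In the simple list of $u$, replace one copy of $e_i$ by $z+e_i$. All pairwise products are unchanged, so the list remains good. Apply Lemma 2.2. ∎

*Proof of Theorem 4.1.* First let $v$ be a connected root. We use induction on $\sum v_i$.

**Case 1: every minimal null vector $z\le v$ has $(z,v)=0$.**

By (N), each such $z$ is orthogonal to every $e_l$ with $l\in\operatorname{supp}v$. Subtract minimal null vectors from $v$ for as long as possible. This gives
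$$v=u_0+z_1+\dots+z_p,$$
where $u_0$ is a root with no null vector below it. By Lemma 4.2, $u_0$ is residual.

Now add the $z_a$ back one at a time. Let $u\ne v$ be the current sum. Since $v$ is connected, the supports of $u$ and $v-u$ meet or are joined by an edge. So Lemma 4.3 applies to $u$ and some remaining $z_a$. Repeating this shows that $v$ is residual.

**Case 2: some minimal null vector $z\le v$ has $(z,v)>0$.**

We have $0\le q(v-z)=1-(z,v)$. So $w=v-z$ is null and $(z,w)=1$.

By (N), all terms of $\sum z_i(w,e_i)=1$ are non-negative. Hence there is $a\in\operatorname{supp}z$ with
$$z_a=1,\qquad (w,e_a)=1,\qquad (w,e_i)=0\quad\text{for all } i\in\operatorname{supp}(z-e_a).\tag{4}$$
Again by (N), $w_a=0$ and $(v,e_a)=1$. Thus $v-e_a$ is a root and $(v-e_a,e_a)=-1$. By induction and Lemma 2.3(a), it suffices to show that $v-e_a$ is connected.

Suppose it is not. Since $z-e_a$ is connected, some component $B$ of $\operatorname{supp}(v-e_a)$ is disjoint from $\operatorname{supp}z$. In particular $B\subset\operatorname{supp}w$. Since $v$ is connected, some $j\in B$ has $(e_a,e_j)<0$. Since $(z,e_j)\ge0$, some $i\in\operatorname{supp}(z-e_a)$ has $(e_i,e_j)>0$.

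Write $w=w'+w''$, where $w'$ is the part supported on $B$. No edge joins $B$ to $\operatorname{supp}w''$, so $0=q(w)\ge q(w')+q(w'')$. Thus $w''$ is null or zero, and $(w'',e_i)\ge0$.

No edge joins $i$ to $B$ either, so $(w',e_i)\ge w_j(e_j,e_i)>0$. Hence $(w,e_i)>0$, contradicting (4). This completes the proof for roots.

**Null vectors.** Let $v$ be connected and null. Its support has at least two vertices. Let $i$ be a leaf of a spanning tree of its graph. Then $v-e_i$ is connected. By (N) it is a root and $(v-e_i,e_i)=-2$. So $v$ is residual by Lemma 2.3(a). ∎

## 5. Proofs of Theorems A–D

**Proof of Theorem A.** The first two assertions follow from Theorems 4.1 and 3.1.

For the last, suppose $Q$ is connected. Given an arrow $i\to j$, take a longest path from $i$ to $j$. No arrow $i'\to j'$ of this path is parallel to a path of length at least two. Since $I$ is admissible, $r(i',j')=0$, and so $(e_{i'},e_{j'})<0$. Hence every omnipresent vector is $q_A$-connected. ∎

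**Proof of Theorem B.** Here tame includes representation-finite. We use two published results.

- The Tits form of a tame triangular algebra is weakly non-negative [P].
- Over a tame algebra, all but finitely many indecomposables of each dimension, up to isomorphism, lie in homogeneous tubes of the Auslander–Reiten quiver [C].

The support of an indecomposable is clearly connected. Conversely, suppose $v$ has connected support. Let $A'$ be the quotient of $A$ by the idempotents outside the support. It is connected, triangular and tame. The images of the relations of $A$ generate its ideal of relations, so
$$0\le q_{A'}(v)\le q_A(v)\le1.$$
If $q_{A'}(v)=1$, apply Theorem A to $A'$.

Otherwise $v=mw$, where $w$ is primitive, omnipresent and null for $A'$. By Theorem A, infinitely many indecomposables have dimension vector $w$. Almost all lie in homogeneous tubes. The dimension vectors in such a tube are $u,2u,3u,\dots$ for some $u$, each occurring once. Since $w$ is primitive, infinitely many tubes have $u=w$. Each of them contains an indecomposable of dimension vector $v$. ∎

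**Proof of Theorem C.** Such a root is residual by Lemma 2.3(b). Apply Theorem 3.1. ∎

For Theorem D we first remove the restriction on coefficients from the result of [HP].

**Proposition 5.1.** *Every unit form with a maximal omnipresent root $v$ is weakly non-negative.*

*Proof.* Maximality excludes increasing reflections, so $(v,e_i)\ge0$ for all $i$. Since $\sum v_i(v,e_i)=2$ and $v$ is omnipresent, also $(v,e_i)\le2$. So the quadratic form
$$\Delta(w)=(v,w)^2-4q(w)$$
satisfies $\Delta(e_i)\le0$ for all $i$.

Let $w$ be positive with $q(w)<0$, and put $\gamma=(v,w)\ge0$. Then $\Delta(w)>\gamma^2$. We claim that $\Delta(w)$ is a square. Otherwise Pell's equation $t^2-\Delta(w)y^2=1$ has a solution in positive integers, and $t>\gamma y$. Then
$$q\big((t-\gamma y)v+2yw\big)=t^2-\Delta(w)y^2=1$$
exhibits a root larger than $v$. This proves the claim.

Suppose such a $w$ exists, and write $\Delta(w)=a^2$ with $a$ a positive integer. For each $i$ and all large integers $m$ we have $q(mw+e_i)<0$. By the claim,
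$$\Delta(mw+e_i)=a^2m^2+b_im+\Delta(e_i)=y_m^2$$
for an integer $y_m$, where $b_i$ is independent of $m$. Hence
$$(2a^2m+b_i)^2-(2ay_m)^2=b_i^2-4a^2\Delta(e_i).$$
A nonzero integer is a difference of two squares in only finitely many ways. So $b_i^2=4a^2\Delta(e_i)\le0$, and all $b_i$ vanish. But polarization gives $\sum w_ib_i=2\Delta(w)>0$, a contradiction. ∎

**Proof of Theorem D.** By Proposition 5.1, $q_A$ is weakly non-negative.

If $Q$ were disconnected, $v$ would be a sum of two orthogonal positive vectors, one of them null. Adding that one to $v$ would give a larger root. So $Q$ is connected, and Theorem A realizes every omnipresent root.

By [DGOP], a maximal omnipresent root of a weakly non-negative unit form has all coordinates at most 12. Example 6.1 shows that 12 occurs. ∎

## 6. Examples

**Example 6.1 (a coordinate equal to 12).** Take vertices $a,b,1,\dots,8$ and arrows
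$$a\to1\to2\to3\to4\to5\to b,\qquad 1\to6\to7,\qquad 1\to8,$$
$$1\to3,\qquad 3\to5,\qquad 4\to b.$$
Writing paths as sequences of vertices, let $I$ be generated by
$$a12,\quad 123,\quad 345,\quad 45b,\quad a134b,\quad a135b.$$
None of these paths is a subpath of another, so they form a minimal set of relations.

Write $x'=(x_1,\dots,x_8)$. Let $q'$ be the positive definite form of the $E_8$ diagram with edges $12,23,34,45,16,67,18$. Then
$$q_A(x)=q'(x')+x_a^2+x_b^2+2x_ax_b-x_a(x_1-x_2)-x_bx_5 .$$
Put
$$u=(6,4,3,2,1,4,2,3),\qquad w=(6,5,4,3,2,4,2,3).$$
For the bilinear form of $q'$ we have $(u,x')=x_1-x_2$ and $(w,x')=x_5$. Thus $q'(u)=q'(w)=(u,w)=1$, and
$$q_A(x)=q'(x'-x_au-x_bw)+x_ax_b .$$
An omnipresent vector is therefore a root exactly when $x_a=x_b=1$ and
$$x'=u+w=(12,9,7,5,3,8,4,6).$$
This is the only omnipresent root, so it is maximal.

**Example 6.2.** The conjectured bound 6 also fails when no relation is parallel to an arrow. Take arrows from $a$ to each of $p,r,s$, arrows from each of $p,r,s$ to $b$, and
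$$p\to c\to s,\qquad r\to c,\qquad c\to4\to3\to2\to1 .$$
Impose the zero relations $apb$, $arb$, $asb$, $apc$, $pcs$ and $csb$.

Let $q'$ be the restriction of $q_A$ to the vertices $(p,s,r,c,4,3,2,1)$. Replacing the basis vector $e_s$ by $e_s-e_p$ turns $q'$ into the $E_8$ form. With $u=(2,2,3,5,4,3,2,1)$ we have $(u,x')=x_p+x_s+x_r-x_c$, and so
$$q_A(x)=q'\big(x'-(x_a+x_b)u\big)+x_ax_b.$$
The only omnipresent root is $e_a+e_b+2u$. Its coordinate at $c$ is 10.

**Example 6.3 (weak non-negativity is needed in Theorem A).** Take $1\to2\to3\rightrightarrows4$ with the path $123$ equal to zero. The vector $(1,1,1,1)$ is a $q_A$-connected root. In any module of this dimension vector, one of the first two arrows acts as zero, so the module decomposes. Here $q_A(0,1,2,2)=-1$.

**Example 6.4 (generic modules can decompose).** Take $a\rightrightarrows1\to2\rightrightarrows b$, with one path from $a$ to $2$ and one path from $1$ to $b$ equal to zero. Put $y=x_1-x_a$ and $z=x_2-x_b$. Then
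$$q_A(x)=y^2-yz+z^2+x_ax_b,$$
so $(1,1,1,1)$ is a maximal omnipresent root. Its module variety has two irreducible components, of dimensions 4 and 3. The middle arrow vanishes on the larger one, so that component contains no indecomposable.
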